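# Entanglement eliminates free riding against all quantum strategies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sarkar and Benjamin found that, at maximal entanglement, most of an infinite population prefers one particular quantum strategy to free riding. We show that free riding can be removed altogether. In our protocol each of $N$ players holds one qubit and may apply any quantum operation to it. Provision by everybody is a strict Nash equilibrium that no coalition can upset, and the classical game is reproduced up to an exponentially small error. In the thermodynamic limit the protocol can be tuned, at any temperature, so that the fraction of providers tends to one and the magnetization exceeds the earlier value. Below a finite temperature the magnetization is exactly one. We also find the optimal error exponent and prove that entanglement is necessary.

## I. Introduction

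A public good benefits everyone whether or not they paid for it, so self-interested people leave the paying to others. Sarkar and Benjamin [1,2] asked whether entanglement cures this in an infinite population. They quantized the two-player game by the scheme of Eisert, Wilkens and Lewenstein [3] and mapped it to an Ising chain. At maximal entanglement a majority chooses the quantum strategy $iZ$ over free riding. However, free riders survive at every nonzero temperature, and only two strategies compete at a time. The second restriction matters, because at maximal entanglement every pure strategy has a counter once all unitaries are allowed [4]. Recent work on lattices [5] and on many-player dilemmas [6] also restricts the strategies.

The best result we know of for unrestricted single-qubit unitaries is that of Chen, Hogg and Beausoleil [7]. They found no pure equilibria. In their mixed equilibria a player provides with probability $1/2$ using one qubit, $3/4$ using two, and $1-2^{-(N-1)}$ using $N-1$.

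We reach probability one with one qubit per player, in a strict pure equilibrium. To do so we replace the circuit of Ref. [3] by a collective measurement, and we tolerate an exponentially small error on classical play. We then solve the thermodynamic limit, both against free riding and against any finite set of competing strategies.

Several ingredients are borrowed. Making contributions conditional is the idea behind assurance contracts [8] and mediators [9], and van Enk and Pike [10] observed that a quantum strategy can act as an extra classical option. Our collective test is a gentle measurement [11]. Myatt and Wallace [12] studied classical production targets under logit dynamics. What is new is that a conditional offer fits into the same qubit as the two classical moves, together with the resulting phase diagram and the converse bounds.

Section IA defines the thermodynamic limit. Section II gives the protocol and its equilibrium, and Section III treats nonzero temperature. Section IV proves the converse bounds and gives an error-free variant in which the referee keeps ancillas.

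### A. Mapping game payoffs to a Gibbs state

We use logit dynamics at inverse temperature $\beta>0$. At each step a random player picks a strategy with probability proportional to $e^{\beta u}$, where $u$ is the payoff it would give him. If every unilateral payoff change equals the change of a single potential $\Phi$, detailed balance gives the stationary law $\pi\propto e^{\beta\Phi}$ [13].

A symmetric game with two strategies $Q$ and $D$ always has a potential. Let $u_Q(j)$ and $u_D(j)$ be the payoffs when $j$ players choose $D$. Then

$$\Phi(j)-\Phi(j+1)=u_Q(j)-u_D(j+1),\qquad \pi(j)\propto\binom Nj e^{\beta\Phi(j)}.\tag{1}$$

For $N=2$, $-\Phi$ is the two-spin Ising Hamiltonian used in Ref. [1]. The magnetization is $m=\lim_{N\to\infty}(1-2\langle j\rangle/N)$.

We write $H(y)=-y\ln y-(1-y)\ln(1-y)$ and

$$I(m)=\ln2-H\!\left(\tfrac{1-m}{2}\right),$$

which increases from $I(0)=0$ to $I(1)=\ln2$. We use $\binom Nj=e^{NH(j/N)+o(N)}$, the bound $\sum_{j\le yN}\binom Nj\le e^{NH(y)}$ for $y\le1/2$, and Hoeffding's inequality for binomial tails.

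## II. Public goods game

Take reward $r>0$, cost $c$ and punishment $p\ge0$ as in Ref. [1], and put $b=r+c/2$ and $d=c-p$. Let $x_i$ be the probability that player $i$ provides, and let $G=\sum_ix_i$. After dropping the constant $-p$, the payoff is

$$u_i=bG-d\,x_i.\tag{2}$$

For $N=2$ this is the payoff matrix of Ref. [1]. We work in the dilemma regime $b<d$, where free riding is classically dominant. Note that $2b-d=2r+p>0$. For two strategies, Eq. (1) becomes

$$\Phi(j+1)-\Phi(j)=b[G(j+1)-G(j)]+d[x_Q(j)-x_D(j+1)].\tag{3}$$

The model of Ref. [1] amounts to splitting the players into pairs with entanglement $\gamma$. Switching from free ride to $iZ$ then gains $b-d\cos^2\gamma$, whatever the others do. The magnetization is largest at $\gamma=\pi/2$, where

$$m_{\rm SB}=\tanh(\beta b/2),\tag{4}$$

and the fraction of providers is $(1+m_{\rm SB})/2$.

An elementary observation shows why that type of circuit must be changed. Suppose the entangling gate commutes with the classical flip of each qubit. Appending this flip to any strategy reverses the player's own outcome and nobody else's. His payoff changes by $(d-b)(2x_i-1)$, so $x_i\le1/2$ in every equilibrium with unrestricted strategies.

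### A. Quantizing the game with one qubit per player

A referee gives each player a qubit in the state $|0\rangle$. Player $i$ applies any quantum channel and returns a state $\rho_i$. We identify a strategy with this state, which also covers mixed strategies. Provide is $|0\rangle$ and free ride is $|1\rangle$.

The referee measures the $N$ qubits with a POVM $\{E_z\}$, $z\in\{0,1\}^N$. Player $i$ provides if $z_i=0$. As in Refs. [1,3,7], the outcome is binding. Two numbers say how closely a protocol respects the classical game:

- The *error* is $\varepsilon=\max_z\left(1-\langle z|E_z|z\rangle\right)$. It is the worst-case probability that classical play is recorded wrongly for even one player.
- The *opt-out error* $\nu$ is the largest probability that a player who returns $|1\rangle$ is made to provide, over all states of the other qubits.

Fix $0<q\le1/2$ and an integer $1\le s<N$. Fix a nonincreasing function $f$ with $f(0)=1$, $f(1)<1$ and $f(k)=0$ for $k>s$. The quantum strategy $Q$ is to return $|\phi\rangle$, where

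$$|\phi\rangle=\sqrt{1-q}\,|0\rangle+\sqrt q\,|1\rangle,\qquad |\phi^\perp\rangle=\sqrt q\,|0\rangle-\sqrt{1-q}\,|1\rangle .$$

Let $K=\sum_i|\phi^\perp\rangle\langle\phi^\perp|_i$. Let $\Pi$ project onto $K\le s$, and put $R=1-\Pi$. The referee proceeds as follows.

1. He measures $\{\Pi,R\}$, learning only whether $K\le s$.
2. If $K\le s$, he measures $K$. With probability $f(K)$ everybody provides, and otherwise nobody does.
3. If $K>s$, he measures in the computational basis and implements the result.

Step 1 is the only entangling step. It can be done by counting $K$ coherently, comparing with $s$, and undoing the count. The POVM is

$$E_z=R|z\rangle\langle z|R+\delta_{z,0\cdots0}\,f(K)+\delta_{z,1\cdots1}\,[\Pi-f(K)].$$

We call the case $s=1$, $f(k)=\delta_{k,0}$ the *unanimity protocol*.

In a classical state $|z\rangle$, $K$ is a sum of independent bits, each equal to $1$ with probability at least $q$. Also $\langle z|E_z|z\rangle\ge\langle z|R|z\rangle^2\ge1-2\langle z|\Pi|z\rangle$. Hence

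$$\varepsilon\le2\Pr[{\rm Bin}(N,q)\le s].\tag{5}$$

For $s=1$ this gives $\varepsilon\le2N(1-q)^{N-1}$. With $q=1/2$ and forty players, Eq. (5) gives $\varepsilon<10^{-10}$.

To find the payoffs, let $K'$ be the count over the qubits other than $i$. Let $\Pi'_k$ and $\Pi'_{>s}$ be its spectral projectors. Then

$$R=1\otimes\Pi'_{>s}+|\phi^\perp\rangle\langle\phi^\perp|\otimes\Pi'_s,$$

so the operator for the event that $i$ provides is

$$M_i=f(K)+|0\rangle\langle0|\otimes\Pi'_{>s}+q\,|\phi^\perp\rangle\langle\phi^\perp|\otimes\Pi'_s .\tag{6}$$

Put $a_i=\langle0|\rho_i|0\rangle$ and $e_i=\langle\phi^\perp|\rho_i|\phi^\perp\rangle$. In a product state, $K$ is a sum of independent bits with means $e_i$, and

$$x_i=\langle f(K)\rangle+a_i\Pr[K'>s]+q\,e_i\Pr[K'=s].\tag{7}$$

For the unanimity protocol, Eq. (6) gives $\langle1|M_i|1\rangle=q\Pi'_0+q(1-q)\Pi'_1\le q$. Therefore $\nu\le q$.

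### B. Nash equilibrium

If all players choose $Q$, then $K=0$. Everybody provides and receives $Nb-d>0$. Now let a group $S$ of $n$ players return any joint state, possibly entangled.

If $n\le s$, then $K\le s$ with certainty, so each member receives $(Nb-d)\langle f(K)\rangle$. This is strictly less than $Nb-d$ unless the group returns $|\phi\rangle^{\otimes n}$.

If $n>s$, then $nb\ge2b>d$, and

$$\sum_{i\in S}u_i=nb\sum_{i\notin S}x_i+(nb-d)\sum_{i\in S}x_i\le n(Nb-d).$$

We have proved the following.

**Result 1.** *For every $N\ge2$, the profile in which all players choose $Q$ is a strict Nash equilibrium against all quantum channels, and everybody provides with certainty. No coalition can raise its total payoff. The unanimity protocol has $\varepsilon\le2N(1-q)^{N-1}$ and $\nu\le q$.*

With $q=N^{-1/2}$ both errors vanish as $N\to\infty$. Strictness used only $Nb>d$, so it also holds when a fixed multiplication factor is shared among the $N$ players.

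## III. Quantum public goods game in the thermodynamic limit

We now let $N\to\infty$ with $b$, $d$ and $\beta$ fixed.

### 1. Quantum versus Free ride

Choose $m_0\in(0,1]$ with $I(m_0)<\beta b$, and put $y_0=(1-m_0)/2$. Choose $0<\delta<1/10$ so small that

$$H(3\delta)+3\beta\delta(b+d)<\ln2.\tag{8}$$

Take $q=1/2$ and $s=\lfloor(1/2-\delta)N\rfloor$. Let $f(0)=1$, let $f(k)=1-1/N$ for $1\le k\le y_0N/2$, and let $f=0$ otherwise. Result 1 applies, and Eq. (5) gives $\varepsilon\le2e^{-2\delta^2N}$.

With $j$ players choosing free ride, $K\sim{\rm Bin}(j,1/2)$. Write $w(j)=\langle f(K)\rangle$. For fixed $\eta>0$, $w(j)$ is exponentially small if $j/N\ge y_0+\eta$, and tends to $1$ if $j/N\le y_0-\eta$.

Let $j_*=\lfloor(1-3\delta)N\rfloor$. For $j\le j_*$, $\Pr[K\ge s]$ is exponentially small. By Eq. (7), every $x_i$ then equals $w(j)$, and every payoff equals $(Nb-d)w(j)$, up to exponentially small terms. Normalizing $\Phi(0)=Nb-d$, Eq. (1) gives, uniformly in $j$,

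$$\Phi(j)=(Nb-d)\,w(j)+o(1)\qquad(j\le j_*).\tag{9}$$

For $j>j_*$, Eq. (7) gives

$$x_D(j)=w(j)+\tfrac14\Pr[{\rm Bin}(j-1,1/2)=s]=O(N^{-1/2}),$$

so $G(j)\le3\delta N+O(\sqrt N)$. Since $\Phi(j_*)=o(1)$, summing Eq. (3) yields

$$\Phi(j)\le 3\delta(b+d)N+O(\sqrt N)\qquad(j>j_*).$$

By Eq. (8), these $j$ have total weight $o(2^N)$ in Eq. (1).

Taking $j/N$ just below $y_0$, or $j=0$ if $y_0=0$, shows that the partition function is at least

$$\exp\{N[H(y_0)+\beta b-o(1)]\}.\tag{10}$$

Fix $\zeta>0$. For small enough $\eta$, each of the following classes has exponentially smaller weight than (10).

- The class $j/N\ge y_0+\eta$ has weight $O(2^N)$, and $\ln2<H(y_0)+\beta b$ by the choice of $m_0$.
- The class $j/N\le y_0-\eta$ has weight $O(e^{N[H(y_0-\eta)+\beta b]})$.
- The class $j/N<y_0+\eta$ with $w(j)\le1-\zeta$ has weight $O(e^{N[H(y_0+\eta)+\beta b(1-\zeta)]})$.

Thus $j/N\to y_0$ and $w(j)\to1$ in probability. If $m_0=1$, then $w(j)=2^{-j}$, and taking $\zeta=1/2$ shows that $\pi(0)\to1$.

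**Result 2.** *For every $\beta>0$ and every $m_0\in(0,1]$ with $I(m_0)<\beta b$, this protocol has exponentially small error, magnetization $m_0$, and a fraction of providers tending to $1$. If $\beta b>\ln2$, we may take $m_0=1$, and then the probability that even one player chooses to free ride tends to zero.*

This improves on Eq. (4) at every temperature. Indeed $I(\tanh v)=v\tanh v-\ln\cosh v<v$ for $v>0$, so

$$I(m_{\rm SB})<\beta b/2,\tag{11}$$

and some $m_0>m_{\rm SB}$ is always admissible.

The supremum of the admissible values is $m_*=I^{-1}(\min\{\beta b,\ln2\})$. At high temperature $m_*\simeq\sqrt{2\beta b}$, whereas $m_{\rm SB}\simeq\beta b/2$. For the payoffs $r=1$, $c=4$ used in Ref. [1], we obtain $m=1$ for all $\beta>(\ln2)/3$.

The value $m_*$ is optimal unless $Q$ is itself a way of avoiding payment. To make this precise, consider any protocol that is symmetric in the players and satisfies

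$$\sum_j\max\{x_D(j+1)-x_Q(j),0\}=o(N).$$

Ours does: $f$ is nonincreasing, so by Eq. (7) each term is $O(N^{-1/2})$. For $j<N/2$, Eq. (3) gives $\Phi(j)-\Phi(\lfloor N/2\rfloor)\le bN+o(N)$. Hence

$$\pi(j)\le\exp\{N[\beta b-I(1-2j/N)]+o(N)\},$$

which implies $m\le m_*$.

### 2. Quantum versus Provide and all other strategies

We now let any finite set $\mathcal S$ of distinct qubit states compete at once. It contains $\phi$ and at least one other state. We use the unanimity protocol and write $a_\sigma=\langle0|\sigma|0\rangle$. This game need not have a potential, so we compare it with one that does.

Let $j$ count the players not choosing $Q$. Let $e>0$ be the least value of $\langle\phi^\perp|\sigma|\phi^\perp\rangle$ over the other states $\sigma\in\mathcal S$. Whatever player $i$ chooses, Eq. (7) gives

$$|x_i-a_i|\le\Pr[K'\le1]\le\Pr[{\rm Bin}(\max\{j-1,0\},e)\le1]\le C\lambda^j,\tag{12}$$

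with constants $C$ and $\lambda<1$ independent of $N$.

Define $\Psi=bG-d\sum_la_l$. Then

$$u_i=\Psi+d\sum_{l\ne i}a_l-d(x_i-a_i).$$

The middle term does not depend on the choice of player $i$. His logit probabilities therefore agree with those of the potential $\Psi$ up to a factor between $e^{-2\beta dC\lambda^j}$ and $e^{2\beta dC\lambda^j}$.

By symmetry, both dynamics induce irreducible Markov chains on the occupation numbers $\mathbf n=(n_\sigma)$. Their transition probabilities between distinct states obey the same comparison.

We apply the Markov chain tree theorem [14]. It states that the stationary probability of a state is proportional to a sum over spanning trees directed towards that state, each weighted by the product of its transition probabilities. A tree uses at most one edge out of each state, and

$$\sum_{\mathbf n}\lambda^{j(\mathbf n)}\le(1-\lambda)^{-(|\mathcal S|-1)}.$$

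So the true stationary law of $\mathbf n$ and the law induced by $e^{\beta\Psi}$ agree up to factors bounded independently of $N$. An event of vanishing probability under one has vanishing probability under the other.

It remains to weigh three classes of profiles under $e^{\beta\Psi}$.

- If $j=0$, the weight is $e^{\beta N[b-(1-q)d]}$.
- If $1\le j<\sqrt N$, Eq. (7) gives $x_i\le1-q\Pr[K'\ge1]\le1-qe$ for each $Q$ player. So $\Psi$ lies below its value at $j=0$ by at least $bqeN-O(\sqrt N)$. There are only $e^{o(N)}$ such profiles, and they are negligible.
- If $j\ge\sqrt N$, Eq. (12) gives $\Psi=-(d-b)\sum_la_l+o(1)$. These profiles carry asymptotically a product measure, of total weight $(1+o(1))\Lambda^N$, where

$$\Lambda=\sum_{\sigma\in\mathcal S}e^{-\beta(d-b)a_\sigma}.$$

Comparing the first and third classes gives the phase boundary.

**Result 3.** *If $\beta[b-(1-q)d]>\ln\Lambda$, the stationary probability that all players choose $Q$, and hence that all provide, tends to $1$. If the opposite strict inequality holds, the frequency of each $\sigma\in\mathcal S$ tends to $e^{-\beta(d-b)a_\sigma}/\Lambda$.*

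The transition is discontinuous. For $q=1/2$ we have $b-d/2=r+p/2>0$, and always $\Lambda\le|\mathcal S|$. So for all dilemma payoffs, $Q$ takes over the entire population once

$$\beta\,(r+p/2)>\ln|\mathcal S|.$$

In particular, $\beta(r+p/2)>\ln3$ suffices when provide, free ride and $Q$ compete together.

Against provide alone, Ref. [1] found $m=0$. With $q=1/2$ we find $m=1$ if $e^{\beta b/2}>1+e^{-\beta(d-b)/2}$, and $m=\tanh[\beta(d-b)/4]>0$ if the inequality is reversed.

## IV. The role of entanglement

Throughout this section, $g=(d-b)/(Nb+d)$. All payoffs lie in an interval of length at most $Nb+d$.

### A. Separable measurements

Suppose the protocol has the form described at the start of Section IIA, but each $E_z$ is a sum of terms $|v\rangle\langle v|$ with $v=\bigotimes_iv_i$. This covers every measurement made by local operations and classical communication. It also covers every classical referee who receives one bit per player. We may assume $\varepsilon\le1/2$, since otherwise the bounds below are trivial.

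Let $\psi=\bigotimes_i\psi_i$ be a pure product state, and put $\psi'=Z^{\otimes N}\psi$. Define

$$P(z)=|\langle z|\psi\rangle|^2,\quad A(z)=\langle\psi|E_z|\psi\rangle,\quad A'(z)=\langle\psi'|E_z|\psi'\rangle,\quad T(z|y)=\langle y|E_z|y\rangle .$$

Write $z^i$ for $z$ with bit $i$ flipped. For one term $v$ of $E_z$, put

$$\alpha_i=\langle v_i|z_i\rangle\langle z_i|\psi_i\rangle,\qquad \omega_i=\langle v_i|1-z_i\rangle\langle1-z_i|\psi_i\rangle .$$

Then $\langle v|\psi\rangle=\prod_i(\alpha_i+\omega_i)$ and $\langle v|\psi'\rangle=\pm\prod_i(\alpha_i-\omega_i)$. Hence

$$|\langle v|\psi\rangle\langle v|\psi'\rangle|=\prod_i|\alpha_i^2-\omega_i^2|\ \ge\ \prod_i|\alpha_i|^2-\sum_i|\omega_i|^2\prod_{l\ne i}|\alpha_l|^2 .$$

If some $\alpha_i=0$, the right side is nonpositive and the inequality is trivial. Otherwise it follows from $\prod_i|1-t_i|\ge1-\sum_i|t_i|$.

The right side equals $P(z)|\langle v|z\rangle|^2-\sum_iP(z^i)|\langle v|z^i\rangle|^2$. Summing over $v$ and applying the Cauchy–Schwarz inequality gives

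$$\sqrt{A(z)A'(z)}\ \ge\ B(z):=P(z)T(z|z)-\sum_iP(z^i)\,T(z|z^i).$$

Clearly $B\le P$, and

$$\sum_z[P(z)-B(z)]=\sum_yP(y)\Big[1-T(y|y)+\sum_iT(y^i|y)\Big]\le2\varepsilon .$$

Two bounds on total variation distance follow. First, $(A+A')/2\ge B$, so $(A+A')/2$ is within $2\varepsilon$ of $P$. Second, $F=\sum_z\sqrt{A(z)A'(z)}\ge1-2\varepsilon$, so the distance between $A$ and $A'$ is at most $\sqrt{1-F^2}\le2\sqrt\varepsilon$ [15]. Therefore $A$ is within $\sqrt\varepsilon+2\varepsilon\le3\sqrt\varepsilon$ of $P$. By convexity the same holds for mixed product states.

Under $P$, switching to $|1\rangle$ gains $(d-b)a_i$. In an equilibrium of the actual protocol we must therefore have $(d-b)a_i\le6\sqrt\varepsilon\,(Nb+d)$. Also $x_i\le a_i+3\sqrt\varepsilon$.

**Result 4.** *On every product state, a separable measurement with error $\varepsilon$ is within total variation distance $3\sqrt\varepsilon$ of the computational-basis measurement, for all $N$. In each of its Nash equilibria, $x_i\le9\sqrt\varepsilon/g$ for every player.*

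At exponentially small error, a separable measurement thus yields exponentially little provision, whereas the entangled measurement yields full provision.

### B. The smallest possible error

Now allow any POVM. Suppose $\rho=\bigotimes_i\rho_i$ is an equilibrium in which everybody provides with certainty. Put $\mu=\max_i(1-a_i)$.

If player $i$ switches to $|1\rangle$, the state has fidelity at least $1-N\mu$ with the classical state in which only $i$ free rides. That outcome then occurs except with probability at most $\varepsilon+\sqrt{N\mu}$ [15]. It pays him $(N-1)b$, which exceeds his equilibrium payoff by $d-b$. Equilibrium therefore requires $\varepsilon+\sqrt{N\mu}\ge g$, so

$$\varepsilon\ge g/2\quad\text{or}\quad\mu\ge g^2/(4N).\tag{13}$$

Since ${\rm Tr}(E_{0\cdots0}\,\rho)=1$, the operator $E_{0\cdots0}$ dominates the projector onto the support of $\rho$. This has two consequences.

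First, a player who switches to $|1\rangle$ still provides with probability at least $1-a_i$. Hence $1-a_i\le\nu$ for all $i$.

Second, $\varepsilon\ge\langle z|E_{0\cdots0}|z\rangle\ge\langle z|\rho|z\rangle$ for every $z\ne0\cdots0$. Take $z_i=1$ for a player attaining $\mu$, and the likelier bit for everybody else. This gives $\varepsilon\ge\mu\max\{1-\nu,1/2\}^{N-1}$.

We combine this with Eq. (13), and use Result 1 with $q=\min\{\nu,1/2\}$ for the upper bound.

**Result 5.** *Among protocols that hand out $|0\rangle^{\otimes N}$, have opt-out error at most $\nu>0$, and sustain full provision in equilibrium, the infimum $\varepsilon_*$ of the error satisfies*

$$\frac{g^2}{4N}\ \le\ \frac{\varepsilon_*}{\max\{1-\nu,1/2\}^{N-1}}\ \le\ 2N .$$

The unanimity protocol is thus optimal up to a factor polynomial in $N$.

### C. Weakly entangled pairs

Both errors can be removed if the referee keeps one ancilla per player, as in dense coding [16]. He prepares each player's qubit and its ancilla in the pair state of Ref. [1],

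$$L|00\rangle=\cos\tfrac\gamma2|00\rangle+i\sin\tfrac\gamma2|11\rangle,\qquad L=e^{i\gamma X\otimes X/2},\quad 0<\gamma\le\pi/2 .$$

After the player acts, the referee applies $L^\dagger$ and reads two bits $(z_i,z_i')$. The identity gives $(0,0)$, and $X$ gives $(1,0)$. The strategy $Q=iZ$ gives $(0,0)$ with probability $\cos^2\gamma$ and $(1,1)$ otherwise.

Call player $i$ *willing* if $z_i=z_i'$, and fix an integer $t\ge0$. The willing players provide, with one exception: if some $z_i'=1$ and more than $t$ players are unwilling, nobody provides. Classical play is reproduced exactly, and a player who applies $X$ never pays.

Take $t=0$, and let all players but one choose $Q$. If the remaining player turns out willing, he receives $Nb-d$. Otherwise he receives at most $(N-1)b\cos^{2(N-1)}\gamma$ on average. So for large $N$, universal $Q$ is a Nash equilibrium against all channels. It is not strict, since providing does equally well.

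For $Q$ versus free ride, take $t=\lfloor y_0N\rfloor$ with $y_0=(1-m_0)/2$ and $m_0\in(0,1]$. Then $x_D=0$. Also $x_Q(j)=1$ for $j\le t$, and $x_Q(j)=\cos^{2(N-j)}\gamma$ for $j>t$. Summing Eq. (3) from $\Phi(N)=0$ gives

$$\Phi(j)=\begin{cases}b(N-t)-(d-b)(t-j)+O(1),&j\le t,\\ O(1),&j>t.\end{cases}$$

The values $j>t$ have weight $O(2^N)$. The weights for $j\le t$ decay geometrically in $t-j$. Hence $\pi$ concentrates at $j=t-O(1)$ whenever $H(y_0)+\beta b(1-y_0)>\ln2$.

**Result 6.** *With ancillas, any $\gamma>0$ sustains full provision in equilibrium for large $N$, with both errors equal to zero. Whenever $I(m_0)<\beta b(1+m_0)/2$, a suitable $t$ gives magnetization $m_0$ and a fraction $(1+m_0)/2$ of providers.*

By Eq. (11), arbitrarily weak entanglement in this protocol beats maximal entanglement in Ref. [1] at every temperature. It gives $m=1$ for $\beta b>\ln2$.

## V. Conclusions

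One qubit per player suffices to make full provision a strict equilibrium against every quantum strategy. In the thermodynamic limit the majority found in Ref. [1] can be enlarged at every temperature, and below a finite temperature it becomes the whole population. With initially unentangled qubits this requires an entangled measurement and a nonzero error on classical play, whose optimal exponent we have determined.

The results have limits. They concern a redesigned measurement, since the original circuit cannot exceed one-half provision in equilibrium with unrestricted strategies. A classical referee with three messages per player can also sustain full provision, so the quantum advantage lies in needing only a two-level system. The protocol of Result 2 is tuned to the temperature, and for $m_0<1$ it charges the players who try to free ride, which that of Result 6 never does. Finally, universal free riding remains an equilibrium of the one-qubit protocols up to exponentially small gains, and we describe the stationary state without bounding the time needed to reach it. Whether entanglement can also make that time short is an open question.
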